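\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Harmonic maps into quarter-pinched manifolds]{Instability of harmonic maps of large rank into quarter-pinched manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the harmonic map version of the Lawson--Simons conjecture. We show that a nonconstant harmonic map of effective rank at least $k\geq 7$ into a closed simply connected $\delta$-pinched manifold is unstable if $\delta\geq\frac14+3k^{-3/2}$, so the optimal pinching constant tends to the conjectured value $\frac14$ as the rank grows. For every $\delta>\frac14$ we also obtain a dimension-free constraint on stable harmonic maps of arbitrary rank.
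\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps are the critical points of the Dirichlet energy, and positive curvature of the target tends to make them unstable. For a smooth map $u:N\to M$ between closed Riemannian manifolds, the energy is
\begin{equation}
E(u)=\frac12\int_N|du|^2 .
\end{equation}
A harmonic map is called stable if the second variation of $E$ at $u$ is nonnegative. We say that $M$ is $\delta$-pinched if all its sectional curvatures satisfy $\delta\leq K\leq 1$. All manifolds in this paper are connected.

Simons \cite{Si} proved that the round sphere contains no closed stable minimal submanifold, by summing the second variation over the projections of constant vectors. Lawson and Simons \cite{LS} conjectured the same for every closed simply connected $\delta$-pinched manifold with $\delta>\frac14$. Aminov \cite{Am} confirmed this for minimal two-spheres; see \cite{FT} for an account of later work. Leung \cite{Le} showed that every stable harmonic map into the round sphere of dimension $n\geq3$ is constant, and the harmonic map version of the conjecture asks for the same conclusion when the target is simply connected and $\delta$-pinched with $\delta>\frac14$ (cf. \cite{Ho,Ok,HW}). Howard \cite{Ho} obtained this conclusion for a constant $\delta(n)$ which tends to $1$ as $n\to\infty$, and Okayasu \cite{Ok} obtained it for $\delta=0.83$ in all dimensions $n\geq 3$. The value $\frac14$ cannot be lowered, since the identity map of $\mathbb{CP}^m$ is stable.

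In this paper we show that $\frac14$ is the correct constant in the limit of large rank. We write $\|du\|$ for the operator norm of $du$, and we say that $u$ has \emph{effective rank at least $k$} if
\begin{equation}\label{rank}
|du|^2\geq k\,\|du\|^2\qquad\text{on }N .
\end{equation}
For example, this holds for weakly conformal maps from a $k$-manifold, and for horizontally weakly conformal maps to a $k$-manifold.

Like Howard \cite{Ho}, we use radial vector fields supported in a ball given by Klingenberg's injectivity radius estimate. The new point is the treatment of the Hessian of the distance function, which goes in three steps:
\begin{itemize}
\item bound the square of the Hessian by an expression which is linear in the Hessian;
\item remove the linear term by the first variation formula; and
\item show that the remainder is smaller than the curvature term as soon as $\delta>\frac14$, up to an error which involves only the radial part of $du$.
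\end{itemize}

In sections 3 and 4 we compute the first and second variations along radial fields, and in section 5 we estimate the comparison functions that appear. In section 6 we deduce the main result.

\begin{thm}\label{thm-1}
Let $k\geq7$, and let $M$ be a closed simply connected $\delta$-pinched manifold of any dimension, where
\[
\delta\geq\frac14+\frac{3}{k^{3/2}} .
\]
Then every nonconstant harmonic map of effective rank at least $k$ from a closed manifold into $M$ is unstable.
\end{thm}

In section 7 we drop the assumption on the rank and average over the centre of the ball. The result is expressed through one function on $M$,
\begin{equation}\label{mean}
\mathfrak m(x)=\frac1{\Vol(M)}\int_M\cos\big(\min\{d(x,p),\pi\}\big)\,dp ,
\end{equation}
which satisfies $|\nabla\mathfrak m|\leq1$. In high dimension, a stable harmonic map must spend a fixed fraction of its energy in the single direction $\nabla\mathfrak m$.

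\begin{thm}\label{thm-2}
Let $M^n$, $n\geq 3$, be a closed simply connected $\delta$-pinched manifold with $\delta>\frac14$. Then every stable harmonic map $u$ from a closed manifold $N$ into $M$ satisfies
\[
\int_N|d(\mathfrak m\circ u)|^2\geq\left(\frac{(4\delta-1)^{8/3}}{1000}-\frac4n\right)\int_N|du|^2 .
\]
\end{thm}

The last section contains the applications. In particular, the identity map of a closed simply connected $(\frac14+3n^{-3/2})$-pinched manifold of dimension $n\geq7$ is unstable, and for each $\delta>\frac14$ the average effective rank of stable harmonic maps is bounded independently of both dimensions.

These results do not prove the full conjecture. For fixed $k$, Theorem \ref{thm-1} leaves out an interval of length $3k^{-3/2}$ above $\frac14$. For maps of small rank, we exclude stability only when $n$ is large and $\mathfrak m$ is almost constant (Corollary \ref{cor-4}).

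\section{Harmonic maps and pinched manifolds}

In this section, we collect the variation formulas and the comparison theorems that we need. They can be found in \cite{EL,Sm} and in \cite{CE,Pe}, respectively.

Let $u:N\to M$ be a harmonic map from a closed manifold. For a local orthonormal frame $\{e_i\}$ on $N$ we write $u_i=du(e_i)$. For every section $V$ of $u^*TM$, the first variation vanishes,
\begin{equation}\label{first}
\int_N\sum_i\la\nabla_{e_i}V,u_i\ra=0,
\end{equation}
and the second variation is
\begin{equation}\label{second}
\mathcal I(V)=\int_N\Big(|\nabla V|^2-\sum_i\la R(V,u_i)u_i,V\ra\Big),
\end{equation}
where $R$ is the curvature tensor of $M$.

\begin{defn}
The harmonic map $u$ is stable if $\mathcal I(V)\geq0$ for every smooth section $V$ of $u^*TM$.
\end{defn}

Smooth sections are dense in $W^{1,2}$, so \eqref{first} and the stability inequality also hold for Lipschitz sections.

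Simple connectivity enters only through the following theorem.

\begin{prop}[Klingenberg \cite{Kl}; see also \cite{CE}]
A closed simply connected $\delta$-pinched manifold with $\delta>\frac14$ has injectivity radius at least $\pi$.
\end{prop}

Harmonicity, stability and \eqref{rank} are unchanged when the metric of $M$ is multiplied by a constant. For the computations in sections 2--7 we divide the metric by $4$. Setting $\kappa=4\delta$ and $\eta=\kappa-1\in(0,3]$, we then have
\begin{equation}\label{norm}
\kappa\leq K\leq4,\qquad \operatorname{inj}(M)\geq\frac\pi2 .
\end{equation}
For $0<r<\pi/2$ we define
\begin{equation}
a(r)=\sqrt\kappa\cot(\sqrt\kappa\,r),\qquad b(r)=2\cot2r,\qquad \varphi(r)=\tfrac12\sin2r .
\end{equation}
These functions satisfy
\begin{equation}\label{ode}
a'=-a^2-\kappa,\qquad\varphi'=b\varphi,\qquad\varphi''=-4\varphi,
\end{equation}
and
\begin{equation}\label{order}
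\cot r-\tan r=b\leq a\leq\cot r .
\end{equation}

Fix $p\in M$. Let $r=d(p,\cdot)$, and let $B_p$ be the open ball of radius $\pi/2$ about $p$. On $B_p\setminus\{p\}$ the function $r$ is smooth, and we regard its Hessian as a symmetric endomorphism $S$, with $S\nabla r=0$.

\begin{prop}[Hessian comparison]\label{hess}
Assume \eqref{norm}. On $B_p\setminus\{p\}$, the eigenvalues of $S$ on $(\nabla r)^\perp$ lie in $[b(r),a(r)]$.
\end{prop}

\section{The first variation along radial fields}

In this section, we introduce the test field and derive an integral identity from \eqref{first}. Define
\begin{equation}
X_p=\varphi(r)\nabla r\quad\text{on }B_p,\qquad X_p=0\quad\text{on }M\setminus B_p .
\end{equation}
Thus $X_p=\nabla U_p$, where $U_p=\frac12\sin^2(\min\{r,\pi/2\})$.

\begin{lem}\label{lip}
The field $X_p$ is smooth on $B_p$ and Lipschitz on $M$. In a parallel frame along any unit speed curve it is $1$-Lipschitz.
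\end{lem}

\begin{proof}
The function $\sin^2r$ is smooth on $B_p$. The eigenvalues of $\nabla X_p$ are $\varphi'=\cos2r$ in the radial direction, and those of $\varphi S$ in the other directions. By Proposition \ref{hess} and \eqref{order}, the latter lie in $[\cos2r,\cos^2r]$. Hence $\nabla X_p$ has operator norm at most $1$ on $B_p$. Since $X_p\to0$ at $\partial B_p$, the bound persists for the extension by zero.
\end{proof}

Let $u:N\to M$ be harmonic, and put $\Omega=u^{-1}(B_p\setminus\{p\})$. On $\Omega$ we set
\begin{equation}
\sigma=\sum_i\la\nabla r,u_i\ra^2,\qquad h=\sum_i\la Su_i,u_i\ra ,
\end{equation}
and we regard functions of $r$ as functions on $\Omega$ by composing with $u$. Since $|\nabla r|=1$, we have
\begin{equation}\label{sigma}
\sigma\leq\|du\|^2 .
\end{equation}

\begin{lem}\label{lem-first}
We have
\begin{equation}\label{ident}
\int_\Omega\Big((\varphi')^2\sigma+\varphi^2(a+b)h\Big)=\int_\Omega\varphi^2\big(4+\kappa+a^2-2ab\big)\sigma .
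\end{equation}
\end{lem}

\begin{proof}
The function $\chi=\varphi(a+b)$ extends smoothly to $[0,\pi/2]$. Indeed $\varphi b=\varphi'$, and the only possible poles of $a$ on this interval are simple ones at the endpoints, where $\varphi$ vanishes. By Lemma \ref{lip}, the field $Y=\chi(r)X_p$, extended by zero, is Lipschitz on $M$. On $B_p\setminus\{p\}$ it equals $\psi(r)\nabla r$, where
\[
\psi=\varphi^2(a+b)=\varphi^2a+\varphi\varphi' .
\]
The Lipschitz section $Y\circ u$ vanishes outside $\Omega$, so its derivative vanishes almost everywhere there. Thus \eqref{first} gives
\[
\int_\Omega(\psi'\sigma+\psi h)=0 .
\]
The left hand side of \eqref{ident} is therefore $\int_\Omega((\varphi')^2-\psi')\sigma$. By \eqref{ode},
\[
\psi'=2\varphi^2ab-\varphi^2(a^2+\kappa)+(\varphi')^2-4\varphi^2 ,
\]
and \eqref{ident} follows.
\end{proof}

\section{The second variation along radial fields}

In this section, we estimate the second variation in the direction $V_p=X_p\circ u$. The Hessian of the distance function does not appear in the result.

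\begin{thm}\label{thm-second}
Assume \eqref{norm}, and let $u:N\to M$ be a harmonic map from a closed manifold. Then for every $p\in M$,
\begin{equation}\label{main}
\mathcal I(V_p)\leq\int_\Omega\varphi^2\Big[(5+2\kappa)\,\sigma-(\kappa+ab)\,|du|^2\Big].
\end{equation}
\end{thm}

\begin{proof}
The integrand of \eqref{second} vanishes almost everywhere outside $\Omega$. On $\Omega$ we have
\[
\nabla_{e_i}V_p=\varphi'\la\nabla r,u_i\ra\nabla r+\varphi\,Su_i ,
\]
and the two terms are orthogonal. Hence
\begin{equation}\label{grad}
|\nabla V_p|^2=(\varphi')^2\sigma+\varphi^2\sum_i|Su_i|^2 .
\end{equation}
By Proposition \ref{hess}, $(a-S)(S-b)\geq0$ on $(\nabla r)^\perp$. (This is the device behind the variance bound of Bhatia and Davis \cite{BD}.) We apply it to the components of the $u_i$ orthogonal to $\nabla r$, whose squared lengths add up to $|du|^2-\sigma$, and get
\begin{equation}\label{chord}
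\sum_i|Su_i|^2\leq(a+b)h-ab\,\big(|du|^2-\sigma\big).
\end{equation}
Since $K\geq\kappa$,
\begin{equation}\label{curv}
\sum_i\la R(V_p,u_i)u_i,V_p\ra\geq\kappa\,\varphi^2\big(|du|^2-\sigma\big).
\end{equation}
Substituting \eqref{grad}--\eqref{curv} into \eqref{second} and using Lemma \ref{lem-first}, we obtain
\begin{align*}
\mathcal I(V_p)&\leq\int_\Omega\Big[(\varphi')^2\sigma+\varphi^2(a+b)h-\varphi^2(\kappa+ab)\big(|du|^2-\sigma\big)\Big]\\
&=\int_\Omega\varphi^2\Big[\big(4+2\kappa+a(a-b)\big)\sigma-(\kappa+ab)|du|^2\Big].
\end{align*}
It remains to see that $a(a-b)\leq1$. This is clear where $a\leq0$. Where $a>0$, \eqref{order} gives $a\leq\cot r$ and $0\leq a-b\leq\tan r$.
\end{proof}

\begin{rem}
For $\kappa=1$ one has $\kappa+ab=\cot^2r$, which is positive on $(0,\pi/2)$ and tends to zero at $r=\pi/2$. For $0<\kappa<1$ the same expression tends to $-\infty$ there. This is how the constant $\frac14$ appears.
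\end{rem}

\section{An estimate for the comparison functions}

In this section, we bound the coefficient $\kappa+ab$ in \eqref{main} from below. The bound is of order $\eta^{2/3}$ as $\eta\to0$, which accounts for the exponent in Theorem \ref{thm-1}.

\begin{prop}\label{prop-D}
For $0<r<\pi/2$ we have
\begin{equation}\label{D}
\kappa+ab\geq\min\Big\{\kappa,\ 3\Big(\frac{\pi\eta}{8}\Big)^{2/3}\Big\}\geq\eta^{2/3}.
\end{equation}
\end{prop}

\begin{proof}
If $r\leq\pi/4$, then $a\geq b\geq0$, and so $\kappa+ab\geq\kappa$.

Suppose $r>\pi/4$. Put $t=\cot r\in(0,1)$ and $\gamma=\cot r-a\geq0$. Since $b=t-1/t$,
\begin{equation}\label{D1}
\kappa+ab=t^2+\eta+\gamma\,\frac{1-t^2}{t}.
\end{equation}
On all of $(0,\pi/2)$, \eqref{ode} and \eqref{order} give
\[
\gamma'=\eta-\gamma\,(\cot r+a)\geq\eta-2\gamma\cot r ,
\]
that is, $(\gamma\sin^2r)'\geq\eta\sin^2r$. We integrate from $0$ and use $r=\frac\pi2-\arctan t\geq\frac\pi2-t$. This yields
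\[
\frac\gamma\eta\geq\frac{r-\sin r\cos r}{2\sin^2r}=\frac{(1+t^2)r-t}{2}\geq\frac\pi4(1+t^2)-t-\frac{t^3}2 .
\]
Consequently
\[
t+\frac\gamma\eta(1-t^2)\geq\frac\pi4(1-t^4)+\frac{t^3+t^5}{2}\geq\frac\pi4 ,
\]
because $t^3+t^5\geq2t^4$. By \eqref{D1} and the inequality of arithmetic and geometric means,
\[
\kappa+ab\geq t^2+\frac{\pi\eta}{8t}+\frac{\pi\eta}{8t}\geq3\Big(\frac{\pi\eta}8\Big)^{2/3}.
\]
This proves the first inequality in \eqref{D}. The second holds since $1+\eta\geq\eta^{2/3}$ and $3(\pi/8)^{2/3}>1$.
\end{proof}

\section{Instability of harmonic maps of large rank}

When the effective rank is large, the radial term $\sigma$ in \eqref{main} is a small part of $|du|^2$, wherever the centre $p$ is placed. A single test field is then enough.

\begin{proof}[Proof of Theorem \ref{thm-1}]
A $\delta$-pinched manifold is also $\delta'$-pinched for $\delta'<\delta$, so we may assume $\delta=\frac14+3k^{-3/2}$, that is, $\eta=12k^{-3/2}$. By \eqref{rank} and \eqref{sigma} we have $\sigma\leq|du|^2/k$. Theorem \ref{thm-second} and Proposition \ref{prop-D} give
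\begin{equation}\label{neg}
\mathcal I(V_p)\leq\frac1k\Big[7+2\eta-\min\Big\{k\kappa,\ 3\Big(\frac{3\pi}2\Big)^{2/3}\Big\}\Big]\int_\Omega\varphi^2|du|^2 .
\end{equation}
Since $k\geq7$, we have $k\kappa\geq7+7\eta>7+2\eta$, and also
\[
7+2\eta\leq7+\frac{24}{7^{3/2}}<8.3<3\Big(\frac{3\pi}2\Big)^{2/3}.
\]
So the bracket in \eqref{neg} is negative.

As $u$ is nonconstant, there is a point $y\in N$ with $du(y)\neq0$. Choose $p$ at distance $\pi/4$ from $u(y)$. Then the integral in \eqref{neg} is positive, and $\mathcal I(V_p)<0$. Hence $u$ is unstable.
\end{proof}

\section{Stable harmonic maps of arbitrary rank}

In this section, we average \eqref{main} over $p$, as Howard \cite{Ho} does in place of Simons' sum over constant vectors. We keep the normalization \eqref{norm} and write $\mathbb E$ for the mean over $p\in M$ with respect to the normalized volume. Let
\[
F(x)=\mathbb E\,U_p(x).
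\]
By Lemma \ref{lip}, $F$ is of class $C^{1,1}$ and $\nabla F(x)=\mathbb E\,X_p(x)$. We need two lemmas.

\begin{lem}\label{lem-cov}
For all $x\in M$ and $v\in T_xM$,
\[
\mathbb E\,\la X_p(x),v\ra^2\leq\la\nabla F(x),v\ra^2+\frac{|v|^2}{n}.
\]
\end{lem}

\begin{proof}
Write $p=\exp_x(r\theta)$ with $|\theta|=1$ and $r<\pi/2$. Then $X_p(x)=-\varphi(r)\theta$. Since $K\leq4$, Rauch's comparison theorem shows that in these polar coordinates the metric of $M$ is at least
\[
dr^2+\varphi^2|d\theta|^2\geq(\varphi')^2dr^2+\varphi^2|d\theta|^2 .
\]
The right hand side is the pull-back of the Euclidean metric of $T_xM$ by $p\mapsto X_p(x)$. This map is continuous and vanishes for $d(x,p)\geq\pi/2$, so it is $1$-Lipschitz on $M$.

Since $\operatorname{Ric}\geq n-1$, Lichnerowicz's theorem (see \cite{Pe}) says that the first nonzero eigenvalue of $M$ is at least $n$. The function $p\mapsto\la X_p(x),v\ra$ is $|v|$-Lipschitz and has mean $\la\nabla F(x),v\ra$, so the lemma is the Poincar\'e inequality for this function.
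\end{proof}

\begin{lem}\label{lem-mass}
For all $x\in M$ we have $\mathbb E\,|X_p(x)|^2\geq\eta^2/300$.
\end{lem}

\begin{proof}
Let $\nu(s)$ be the volume of the ball of radius $s$ about $x$, divided by $\Vol(M)$. Put $s_0=\pi/(2\sqrt\kappa)\in[\pi/4,\pi/2)$. Since $K\geq\kappa$, the Bishop--Gromov inequality gives $\nu(s_0)\geq\frac12$.

Let $J(r,\theta)$ be the volume density in polar coordinates about $x$. By Proposition \ref{hess}, $\partial_r\log J\geq(n-1)b\geq b$ for $r\leq\pi/4$. So $J/\varphi$ is nondecreasing in $r$ on $(0,\pi/4]$, and
\[
\frac{\nu(\pi/8)}{\nu(s_0)}\leq\frac{\nu(\pi/8)}{\nu(\pi/4)}\leq\frac{\int_0^{\pi/8}\varphi}{\int_0^{\pi/4}\varphi}=1-\frac1{\sqrt2}<\frac13 .
\]
The annulus $\{\pi/8\leq r\leq s_0\}$ therefore contains at least one third of the volume of $M$.

At the two ends of this annulus we have $\sin(\pi/4)\geq\eta/5$ and
\[
\sin2s_0=\sin\Big(\pi-\frac\pi{\sqrt\kappa}\Big)\geq2\Big(1-\frac1{\sqrt\kappa}\Big)=\frac{2\eta}{\sqrt\kappa(\sqrt\kappa+1)}\geq\frac\eta3 .
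\]
Since $\varphi$ is concave, $|X_p(x)|=\varphi(r)\geq\eta/10$ on the annulus, and the lemma follows.
\end{proof}

We can now prove the second main result.

\begin{proof}[Proof of Theorem \ref{thm-2}]
On $\Omega$ we have $\varphi^2\sigma=\sum_i\la X_p\circ u,u_i\ra^2$, and $5+2\kappa\leq13$. Stability, Theorem \ref{thm-second} and Proposition \ref{prop-D} give, for every $p$,
\[
0\leq\int_N\Big[13\sum_i\la X_p\circ u,u_i\ra^2-\eta^{2/3}|X_p\circ u|^2|du|^2\Big].
\]
We take the mean over $p$ and apply Lemmas \ref{lem-cov} and \ref{lem-mass}. This gives
\begin{equation}\label{avg}
\int_N|d(F\circ u)|^2\geq\Big(\frac{\eta^{8/3}}{3900}-\frac1n\Big)\int_N|du|^2 .
\end{equation}
Now we return to the original metric, with $\delta\leq K\leq1$. Distances are doubled, so $F=(1-\mathfrak m)/4$, and $|du|^2$ is multiplied by $4$. Thus \eqref{avg} becomes
\[
\int_N|d(\mathfrak m\circ u)|^2\geq4\Big(\frac{\eta^{8/3}}{3900}-\frac1n\Big)\int_N|du|^2 ,
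\]
which implies the theorem since $\eta=4\delta-1$.
\end{proof}

\section{Applications}

In this last section, $M^n$ is a closed simply connected manifold of dimension $n\geq3$ with $\delta\leq K\leq1$, and all domains are closed.

Let $\delta_k$ be the infimum of the numbers $\delta$ for which no such $M$, of any dimension, receives a nonconstant stable harmonic map of effective rank at least $k$.

\begin{cor}\label{cor-1}
For $k\geq7$ we have $\frac14\leq\delta_k\leq\frac14+3k^{-3/2}$. In particular $\delta_k\to\frac14$ as $k\to\infty$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm-1}. For the lower bound, take $\mathbb{CP}^m$ with $2m\geq k$, which is simply connected and $\frac14$-pinched. Its identity map has effective rank $2m$. It is holomorphic, and therefore minimizes energy in its homotopy class (see \cite{EL}).
\end{proof}

\begin{cor}\label{cor-2}
\begin{enumerate}
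\item If $n\geq7$ and $\delta\geq\frac14+3n^{-3/2}$, then the identity map of $M$ is unstable, and so is every nonconstant horizontally weakly conformal harmonic map to $M$.
\item If $k\geq7$ and $\delta\geq\frac14+3k^{-3/2}$, then every nonconstant weakly conformal harmonic map from a $k$-manifold into $M$ is unstable. In particular, every closed $k$-dimensional minimal submanifold of $M$ is unstable for the energy.
\end{enumerate}
\end{cor}

\begin{proof}
We have $|du|^2=n\|du\|^2$ in the first case and $|du|^2=k\|du\|^2$ in the second, so Theorem \ref{thm-1} applies.
\end{proof}

\begin{rem}
For $k\geq3$, instability for the energy does not imply instability for the volume, so part (2) does not decide the original conjecture of Lawson and Simons for these submanifolds.
\end{rem}

Theorem \ref{thm-2} gives two consequences with no assumption on the map other than stability.

\begin{cor}\label{cor-3}
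If $\delta>\frac14$, then every stable harmonic map $u:N\to M$ satisfies
\[
\int_N|du|^2\leq\frac{8000}{(4\delta-1)^{8/3}}\int_N\|du\|^2 .
\]
\end{cor}

\begin{proof}
If $n\leq8000(4\delta-1)^{-8/3}$, we use $|du|^2\leq n\|du\|^2$. Otherwise the constant in Theorem \ref{thm-2} is at least $(4\delta-1)^{8/3}/2000$, and $|d(\mathfrak m\circ u)|\leq\|du\|$ because $|\nabla\mathfrak m|\leq1$.
\end{proof}

\begin{cor}\label{cor-4}
Suppose that $\delta>\frac14$ and
\[
\osc_M\mathfrak m+\frac4n<\frac{(4\delta-1)^{8/3}}{1000}.
\]
Then every stable harmonic map into $M$ is constant, and $M$ contains no closed stable minimal surface of any genus. In particular, this holds if $n>4000(4\delta-1)^{-8/3}$ and the volume of a metric ball in $M$ depends only on its radius.
\end{cor}

\begin{proof}
By Lemma \ref{lip} and the relation $\mathfrak m=1-4F$, the derivative of $\mathfrak m$ along any unit speed geodesic is $1$-Lipschitz. Following the geodesics from $x$ in the directions $\pm\nabla\mathfrak m(x)$ for time $|\nabla\mathfrak m(x)|$, we find
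\[
\max\mathfrak m\geq\mathfrak m(x)+\tfrac12|\nabla\mathfrak m(x)|^2,\qquad\min\mathfrak m\leq\mathfrak m(x)-\tfrac12|\nabla\mathfrak m(x)|^2 .
\]
Hence $|d(\mathfrak m\circ u)|^2\leq(\osc_M\mathfrak m)\,|du|^2$, and Theorem \ref{thm-2} forces $du=0$ for every stable harmonic map $u$.

A closed minimal surface is a harmonic map for its induced metric. In dimension two the energy is at least the area, with equality for conformal maps. So a surface that is stable for the area is also stable for the energy, which we have just excluded. Finally, if the volumes of balls do not depend on their centres, then $\mathfrak m$ is constant by \eqref{mean}.
\end{proof}

\end{document}
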